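\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{The Jacobi--Trudi formula for interpolated\\ Schur multiple zeta values by row reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Bachmann's Jacobi--Trudi formula for interpolated Schur multiple zeta values, in its general form over a commutative ring. We subtract from each row of the determinant a multiple of the next row and expand by multilinearity. The result is, term by term, the recursion obtained by deleting the largest entries of a tableau. The proof uses no lattice paths, and it uses only that the determinant is multilinear and alternating.
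\end{abstract}

\section{The theorem}

Let $\lambda$ be a partition and $\lambda'$ its conjugate. We identify $\lambda$ with the set of cells $(k,i)$, in row $k$ and column $i$, such that $1\le k\le\lambda'_i$. The \emph{content} of $(k,i)$ is $i-k$.

An \emph{ordered tableau} of shape $\lambda$ is a filling $T$ of $\lambda$ by positive integers that weakly increases along rows and down columns, and satisfies $T(k,i)<T(k+1,i+1)$ whenever both cells lie in the shape. Let $v(T)$ and $h(T)$ be the numbers of vertically and horizontally adjacent pairs of cells with equal entries.

Let $R$ be a commutative ring, and choose elements $t\in R$ and $x_{m,c}\in R$ for $m\ge1$, $c\in\Z$. For $N\ge1$ put
\[
S_N(\lambda)=\sum_T t^{v(T)}(1-t)^{h(T)}\prod_{(k,i)\in\lambda}x_{T(k,i),\,i-k},
\]
where $T$ runs over the ordered tableaux of shape $\lambda$ with all entries less than $N$. In particular $S_N(\varnothing)=1$. For integers $p<q$, the same sum for a single column with contents $q-1,q-2,\dots,p$ is
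\[
E_N(p,q)=\sum_{0<m_1\le\dots\le m_{q-p}<N}
t^{\#\{l\,:\,m_l=m_{l+1}\}}\;x_{m_1,q-1}\,x_{m_2,q-2}\cdots x_{m_{q-p},p}.
\]
Set $E_N(p,p)=1$, and $E_N(p,q)=0$ for $p>q$.

\begin{theorem}[Bachmann]\label{main}
For all $N,n\ge1$ and every partition $\lambda$ with at most $n$ columns,
\[
S_N(\lambda)=\det\bigl(E_N(i-\lambda'_i,\,j)\bigr)_{1\le i,j\le n}.
\]
\end{theorem}

This is the most general form of the formula in \cite{B}. It appears in Theorem 5.1 there, with $x_{m,c}=f(a_c,m)$. (We use the numbering of the arXiv version.)

For zeta values, take $R=\C[t]$ and $x_{m,c}=m^{-a_c}$, and let $\mathbf k$ be the tableau of shape $\lambda$ that has $a_c$ in each cell of content $c$. By definition, $\lim_N S_N(\lambda)$ is the interpolated Schur multiple zeta value $\zeta^t(\mathbf k)$, and $\lim_N E_N(p,q)$ is Yamamoto's interpolated multiple zeta value $\zeta^t(a_{q-1},\dots,a_p)$ \cite{Y}. The main results of \cite{B}, Theorems 1.1 and 1.2, are the case of integers $a_c\ge2$ in the following corollary.

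\begin{corollary}\label{zeta}
If $\operatorname{Re}a_c>1$ for all $c\in\Z$, then
\begin{align*}
\zeta^t(\mathbf k)
&=\det\bigl(\zeta^t(a_{j-1},a_{j-2},\dots,a_{i-\lambda'_i})\bigr)_{1\le i,j\le\lambda_1}\\
&=\det\bigl(\zeta^{1-t}(a_{1-j},a_{2-j},\dots,a_{\lambda_i-i})\bigr)_{1\le i,j\le\lambda'_1}.
\end{align*}
The entries have $\lambda'_i-i+j$ and $\lambda_i-i+j$ arguments respectively. An entry is $1$ if this number is zero and $0$ if it is negative.
\end{corollary}

\section{Earlier proofs, and what is new}

Nakasuji, Phuksuwan and Yamasaki \cite{NPY} proved the cases $t=0$ and $t=1$ for zeta values. The case $t=0$ was extended to more general determinants by Bachmann and Charlton \cite{BC}. Recent treatments of that case use lattice paths \cite[Theorem 4.33]{B26} or a Hopf algebra of tableaux \cite{Yu}. For general $t$ we know of two proofs.

\begin{enumerate}
\item Bachmann \cite{B} applies the Lindstr\"om--Gessel--Viennot lemma to a graph with two vertices at each lattice point and five types of edges. Vertex-disjoint paths in this graph can cross, so a signed sum remains. He evaluates it by induction on $N$ (Lemma 4.6). The inductive step needs a second induction, on the number of columns, with three cases and pairings of path systems (Lemma 4.5). A third induction identifies the matrix entries (Lemma 4.3).

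\item Foley and King \cite{FK} prove determinantal identities for supersymmetric skew Schur functions with content-dependent weights, for all outside decompositions, and recover Bachmann's sums by specialization. Their theorem is more general than Theorem~\ref{main}. Even when restricted to Theorem~\ref{main}, this route has three parts: a passage from ordered tableaux to supertableaux on a primed and unprimed alphabet, a bijection from supertableaux to non-intersecting paths, and the Lindstr\"om--Gessel--Viennot argument.
\end{enumerate}

The contribution of this note is a simpler proof of the same theorem. We keep Bachmann's induction on $N$ and his idea of deleting the largest entries of a tableau (Step~1 below, proved here in full). The new ingredient is the row identity \eqref{key}. It replaces the graph, the Lindstr\"om--Gessel--Viennot lemma, the other two inductions and the pairings of path systems. No second alphabet is introduced, no sign of a permutation is computed, and no determinant identity such as Cauchy--Binet is needed. The proof quotes no result from the literature.

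Some related ideas are older. Subtracting adjacent rows and expanding over interlacing sequences is the classical way to obtain the branching rule for $GL_n$ from Weyl's character formula. For ordinary Schur polynomials, Tamvakis \cite{T} derives the tableau formula from the Jacobi--Trudi determinant algebraically, using raising operators. Ordered tableaux occur, with other weights and under the name \emph{diagonal-strict tableaux}, in work of Olshanski, Regev and Vershik \cite{ORV}; Ivanov's appendix there proves the corresponding tableau formula with lattice paths.

\section{Proof of Theorem \ref{main}}\label{proof}

Fix $n$. Encode a partition $\lambda$ with at most $n$ columns by the integers
\[
p_i=i-\lambda'_i\qquad(1\le i\le n).
\]
This is a bijection onto the sequences $p_1<\dots<p_n\le n$. If $\nu$ has code $r_i=i-\nu'_i$, then $\nu\subseteq\lambda$ means that $p_i\le r_i$ for all $i$. In that case the cells in column $i$ of $\lambda/\nu$ have contents $p_i,\dots,r_i-1$.

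We use induction on $N$, for all $\lambda$ at once. For $N=1$ we have $E_1(p,q)=\delta_{p,q}$. If $\lambda=\varnothing$, both sides of the theorem are $1$. Otherwise there are no tableaux, and the first row of the matrix vanishes because $p_1\le0$, so both sides are $0$.

Assume the theorem for $N$. Put
\[
w(p,p)=1,\qquad w(p,r)=t^{\,r-p-1}\,x_{N,p}\,x_{N,p+1}\cdots x_{N,r-1}\quad(p<r).
\]
This is the weight of a vertical run of entries $N$ with contents $p,\dots,r-1$.

\medskip\noindent\textbf{Step 1: the tableaux.}
In an ordered tableau of shape $\lambda$ with entries at most $N$, the entries less than $N$ form an ordered tableau of some shape $\nu\subseteq\lambda$. Conversely, take an ordered tableau of shape $\nu\subseteq\lambda$ with entries less than $N$, and fill $\lambda/\nu$ with $N$. The result is ordered exactly when $\lambda/\nu$ contains no diagonal pair $(k,i),(k+1,i+1)$.

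Since $\lambda'$ and $\nu'$ are weakly decreasing,
\begin{align*}
(k,i),\ (k+1,i+1)\in\lambda/\nu&\iff \nu'_i<k<\lambda'_{i+1},\\
(k,i),\ (k,i+1)\in\lambda/\nu&\iff \nu'_i<k\le\lambda'_{i+1}.
\end{align*}
Now $\lambda'_{i+1}-\nu'_i=r_i-p_{i+1}+1$. So columns $i$ and $i+1$ of $\lambda/\nu$ contain no diagonal pair exactly when $r_i\le p_{i+1}$. They then contain one horizontal pair if $r_i=p_{i+1}$, and none otherwise. No entry in $\nu$ equals $N$, so the weight of the tableau is the product of the weights of its two parts. Therefore
\begin{equation}\label{tab}
S_{N+1}(\lambda)=\sum_{r}C(r)\,S_N(\nu),\qquad
C(r)=(1-t)^{\#\{i<n\,:\,r_i=p_{i+1}\}}\prod_{i=1}^n w(p_i,r_i),
\end{equation}
where $\nu$ has code $r$, and $r$ runs over the strictly increasing sequences with
\begin{equation}\label{inter}
p_1\le r_1\le p_2\le r_2\le\dots\le p_n\le r_n\le n.
\end{equation}

\medskip\noindent\textbf{Step 2: the determinant.}
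For $p\le n$ define the row vectors
\[
U_p=\bigl(E_{N+1}(p,j)\bigr)_{1\le j\le n},\qquad
V_p=\bigl(E_N(p,j)\bigr)_{1\le j\le n}.
\]
Sorting the terms of $E_{N+1}(p,j)$ by the number $r-p$ of summation indices equal to $N$ gives
\begin{equation}\label{row}
U_p=\sum_{r=p}^n w(p,r)\,V_r .
\end{equation}
For $p<q<r$ we have $w(p,r)=t\,w(p,q)\,w(q,r)$. Hence, for $p<q\le n$, all terms with $r>q$ cancel in the difference
\begin{equation}\label{key}
U_p-t\,w(p,q)\,U_q=\sum_{r=p}^{q-1}w(p,r)\,V_r+(1-t)\,w(p,q)\,V_q .
\end{equation}

Take the matrix with rows $U_{p_1},\dots,U_{p_n}$. For $i=1,\dots,n-1$, in this order, subtract $t\,w(p_i,p_{i+1})$ times row $i+1$ from row $i$. The first $n-1$ rows are now given by \eqref{key}, and the last by \eqref{row}. By multilinearity,
\begin{equation}\label{det}
\det(U_{p_1},\dots,U_{p_n})=\sum_r C(r)\,\det(V_{r_1},\dots,V_{r_n}),
\end{equation}
where $r$ runs over all sequences satisfying \eqref{inter}. If $r$ is not strictly increasing, its determinant has two equal rows and vanishes. Otherwise its determinant is $S_N(\nu)$, by the induction hypothesis. So the right side of \eqref{det} is the sum in \eqref{tab}, and $\det(U_{p_1},\dots,U_{p_n})=S_{N+1}(\lambda)$. \qed

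\medskip
The identity \eqref{key} accounts for both special features of the definition of $S_N$. The cancellation of the terms with $r>q$ gives the strict increase along diagonals, and the term with $r=q$ gives the weight $1-t$ of a horizontal equality.

\begin{example}
Let $\lambda=(2,2)$ and $n=2$, so that $(p_1,p_2)=(-1,0)$. Write $\alpha,\beta,\gamma$ for $x_{N,-1},x_{N,0},x_{N,1}$. The two rows are
\[
U_{-1}=V_{-1}+\alpha V_0+t\alpha\beta V_1+t^2\alpha\beta\gamma V_2,\qquad
U_0=V_0+\beta V_1+t\beta\gamma V_2,
\]
and $U_{-1}-t\alpha U_0=V_{-1}+(1-t)\alpha V_0$. The expansion has six terms, one of which has equal rows. The other five give
\[
S_N(2,2)+\beta\,S_N(2,1)+t\beta\gamma\,S_N(1,1)+(1-t)\alpha\beta\,S_N(2)+t(1-t)\alpha\beta\gamma\,S_N(1).
\]
They correspond to the five possible sets of cells containing $N$.
\end{example}

\section{Proof of Corollary \ref{zeta}}

We may assume $\lambda\ne\varnothing$. Transposition is a bijection from the ordered tableaux of shape $\lambda$ to those of shape $\lambda'$. It exchanges $v$ and $h$ and negates contents. Let $\widetilde E_N$ be $E_N$ with $t$ replaced by $1-t$ and $x_{m,c}$ by $x_{m,-c}$. Applying Theorem~\ref{main} to $\lambda$, and to $\lambda'$ with these new parameters, gives
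\begin{equation}\label{both}
S_N(\lambda)=\det\bigl(E_N(i-\lambda'_i,j)\bigr)_{1\le i,j\le\lambda_1}
=\det\bigl(\widetilde E_N(i-\lambda_i,j)\bigr)_{1\le i,j\le\lambda'_1}.
\end{equation}
This holds over any commutative ring, and it contains Theorems 4.7, 4.8 and 5.1 of \cite{B}.

Now take $R=\C[t]$ and $x_{m,c}=m^{-a_c}$ with $\operatorname{Re}a_c>1$. Each polynomial $t^{v(T)}(1-t)^{h(T)}$ has degree at most $2|\lambda|$ and coefficients of absolute value at most $2^{|\lambda|}$. So the series for each coefficient of $\lim_N S_N(\lambda)$ converges absolutely, being dominated by
\[
2^{|\lambda|}\prod_{(k,i)\in\lambda}\ \sum_{m\ge1}m^{-\operatorname{Re}a_{i-k}}<\infty .
\]
The same argument applies to the matrix entries, which are sums for single columns. A determinant is a polynomial in its entries, so letting $N\to\infty$ in \eqref{both} proves the corollary. \qed

\section{Skew shapes and varying parameters}

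This section is not needed for the results above. It shows that the same proof handles skew shapes (for which see also \cite{FK}), and allows $t$ to depend on the entry and the diagonal.

Choose $t_{m,c}\in R$ for $m\ge1$ and $c\in\Z$. Two adjacent cells have contents $c-1$ and $c$ for some $c$. If both contain $m$, give the pair the weight $t_{m,c}$ when it is vertical and $1-t_{m,c}$ when it is horizontal, in place of $t$ and $1-t$. With these weights, define $E_N(p,q)$ as before, and define $S_N(\lambda/\mu)$ as the sum over ordered tableaux of shape $\lambda/\mu$ with entries less than $N$. Put $S_N(\lambda/\mu)=0$ if $\mu\not\subseteq\lambda$.

\begin{theorem}
For all $N,n\ge1$ and all partitions $\lambda,\mu$ with at most $n$ columns,
\[
S_N(\lambda/\mu)=\det\bigl(E_N(i-\lambda'_i,\ j-\mu'_j)\bigr)_{1\le i,j\le n}.
\]
\end{theorem}

\begin{proof}
Fix $\mu$, with code $s_j=j-\mu'_j$, and follow Section~\ref{proof}. For $N=1$ the determinant is $\det(\delta_{p_i,s_j})$. Both codes are strictly increasing, so it equals $\delta_{\lambda,\mu}=S_1(\lambda/\mu)$. In the inductive step, the weight of a vertical run becomes
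\[
w(p,r)=\prod_{p\le c<r}x_{N,c}\prod_{p<c<r}t_{N,c}.
\]

In Step~1, let $\nu$ consist of $\mu$ and the cells with entries less than $N$. When $r_i=p_{i+1}$, the horizontal pair in columns $i$ and $i+1$ has contents $p_{i+1}-1$ and $p_{i+1}$. Thus $S_{N+1}(\lambda/\mu)=\sum_r C(r)S_N(\nu/\mu)$, over the same sequences $r$ as in \eqref{tab}, with
\[
C(r)=\prod_{i<n,\ r_i=p_{i+1}}\bigl(1-t_{N,p_{i+1}}\bigr)\ \prod_{i=1}^n w(p_i,r_i).
\]
The terms with $\mu\not\subseteq\nu$ are zero. If $\mu\not\subseteq\lambda$, all terms are zero and the recursion still holds.

In Step~2, replace the second argument $j$ by $s_j$ in the definitions of $U_p$ and $V_p$. Since $s_j\le n$, equation \eqref{row} still holds. For $p<q<r$ we have $w(p,r)=t_{N,q}\,w(p,q)\,w(q,r)$, so \eqref{key} holds with $t_{N,q}$ in place of $t$. Subtracting $t_{N,p_{i+1}}w(p_i,p_{i+1})$ times row $i+1$ from row $i$ gives \eqref{det} with the new $C(r)$, and the induction closes as before.
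\end{proof}

\end{document}
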